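\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newcommand{\N}{\mathbb{N}}
\newcommand{\maps}{\colon}
\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\inc}{\mathrel{+\!\!=}}
\newcommand{\dec}{\mathrel{-\!\!=}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The Complexity of Gluing Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Open Petri nets let us build a large net by gluing small ones along places. We determine when such a decomposition makes the reachability problem primitive recursive. Fix a bound on the number of places in each piece, and a class of gluing patterns closed under subgraphs. If the class contains neither arbitrarily long paths nor arbitrarily wide `thetas' of a fixed length, reachability is primitive recursive, although the total number of places is unbounded. For every other class it is Ackermann-complete once the bound exceeds an absolute constant. Thus reachability is primitive recursive for any number of small nets sharing one place, and Ackermann-complete if they share two. It is also Ackermann-complete for composites of small open Petri nets with just one input and one output.
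\end{abstract}

\maketitle

\section{Introduction}

Large Petri nets are usually assembled from small ones, and one would like to analyze them piece by piece. Rathke, Soboci\'nski and Stephens developed this approach to reachability for nets with at most one token per place \cite{RSS,SS}. Baez and Master set it up for arbitrary nets, using `open' Petri nets that compose by gluing places \cite{BM}. They found that the reachability relation is only laxly compositional, because tokens can cross a boundary back and forth. This leaves the underlying question open: does a decomposition into small pieces make reachability any easier?

The question now has a sharp form. Reachability is Ackermann-complete in general \cite{CO,Leroux,LS}, and primitive recursive when the number of places is bounded \cite{LS}. Suppose we bound the number of places in each piece but not the number of pieces. On which side do we land?

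The answer depends on how the pieces are glued. Drawing a square for each piece and a circle for each shared place, we have a `star', a `theta' and a `path':
\[
\xymatrix@=1em{ \square \ar@{-}[dr] & \square \ar@{-}[d] & \square \ar@{-}[dl] \\ & \circ & }
\qquad\qquad
\xymatrix@=1em{ & \circ \ar@{-}[dl] \ar@{-}[d] \ar@{-}[dr] & \\ \square & \square & \square \\ & \circ \ar@{-}[ul] \ar@{-}[u] \ar@{-}[ur] & }
\qquad\qquad
\xymatrix@=1em{ \\ \square \ar@{-}[r] & \circ \ar@{-}[r] & \square \ar@{-}[r] & \circ \ar@{-}[r] & \square }
\]
A star describes many processes competing for one kind of resource. A path describes a composite $P_n \odot \cdots \odot P_1$ of open Petri nets whose boundaries are single points. Thetas are easily seen to be hard, since two shared places can carry arbitrary messages. Stars and paths are subtler. A single place carries only a number, and a larger number never disables anything.

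In Thm.\ \ref{thm:trees} we show that reachability is primitive recursive on stars, and on all trees of bounded depth. Roughly, a piece that has made enough profit on a shared place can finance the rest of its work alone, so it need not return to its neighbors very often. In Thm.\ \ref{thm:paths} we show that reachability on paths is Ackermann-complete. Here two pieces squeeze a third between them, giving it zero tests that it uses to squeeze a fourth, and so on. It follows that no semantics determining reachability can have primitive recursive evaluation on pieces, composition and read-out, even when all boundaries are single points.

Together these results give our main one, Thm.\ \ref{thm:main}: long paths and wide thetas are the only obstructions to a primitive recursive algorithm. Section \ref{sec:trees} proves the upper bound, Sections \ref{sec:push}--\ref{sec:paths} prove the lower bound for paths, and Section \ref{sec:dichotomy} combines them. Appendix \ref{appendix} recalls the fast-growing functions $F_i$ and two standard lemmas.

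\section{From Open Petri Nets to Networks}

A Petri net is a pair of functions $s,t \maps T \to \N[S]$, with $S$ and $T$ finite. The \define{effect} of a transition $\tau$ is $\Delta\tau = t(\tau)-s(\tau)$, and we extend $\Delta$ additively to words. A word can be \define{fired on} a set $X$ of places if it can be fired in the net obtained by deleting the other places.

\begin{defn}
An \define{architecture} is a finite bipartite graph whose two kinds of vertices are called \define{slots} and \define{junctions}. A \define{$d$-network} on it assigns to each slot a Petri net with at most $d$ places, called a \define{component}, and an injection from the adjacent junctions to the places of that component. We identify the network with the net obtained by gluing all places that come from the same junction.
\end{defn}

Only the number of places in a component is bounded. Its transitions and arc weights are arbitrary. The \define{path} $\Pi_n$ has $n$ slots in a row, with a junction between consecutive ones. The \define{theta} $\Theta_{n,\ell}$ has two junctions joined by $n$ internally disjoint paths, each containing $\ell$ slots.

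For a class $\mathcal A$ of architectures, $\Reach(\mathcal A,d)$ is the following problem. Given a $d$-network whose architecture is promised to lie in $\mathcal A$, and two markings of it, is the second reachable from the first?

\begin{thm}
\label{thm:main}
There is a constant $d_0$ such that the following holds for every class $\mathcal A$ of architectures closed under isomorphism and subgraphs.
\begin{itemize}
\item If $\mathcal A$ contains $\Pi_n$ for all $n$, or for some $\ell$ contains $\Theta_{n,\ell}$ for all $n$, then $\Reach(\mathcal A,d)$ is Ackermann-complete for every $d \ge d_0$.
\item Otherwise $\Reach(\mathcal A,d)$ is primitive recursive for every $d$.
\end{itemize}
\end{thm}

The closest earlier upper bound is that of Leroux and Schmitz for a fixed number of places \cite{LS}, which is the case of one slot. Its level in the fast-growing hierarchy has since been sharpened considerably; see \cite{WT} and the account in \cite{Beyond}. There are also versions for bounded `geometric dimension' \cite{CGOSZ} and for extra integer-valued counters \cite{Integer}. None of these covers stars, which can have unboundedly many independent nonnegative counters. Graph parameters of nets have been studied for 1-safe nets \cite{PL}, and for coverability and boundedness \cite{Praveen}. In spirit Thm.\ \ref{thm:main} resembles the classifications of decidable topologies for channel systems \cite{CS,CHS}.

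\section{Networks on Shallow Trees}
\label{sec:trees}

Consider a $d$-network on a tree rooted at a slot. Its \define{depth} is the largest number of slots on a path from the root. The \define{port} of a component is the junction joining it to its parent, and its other places are its \define{own}. We give the root a dummy port that no transition touches, increasing $d$ by one if necessary. The own places of a component are touched only by it and its children.

\begin{thm}
\label{thm:trees}
For all $d,h \ge 1$ there are constants $c = O(dh)$ and $N_0$ with this property. Take a $d$-network on a tree of depth at most $h$, and markings $m,m'$. Let $N \ge N_0$ bound the numbers of places and transitions, the arc weights and the entries of $m,m'$. If $m'$ is reachable from $m$, it is reachable in at most $F_c(N)$ steps.
\end{thm}

We start with an arbitrary run and compress it. Rather than refine a decomposition until it becomes perfect, as the classical algorithm does \cite{Mayr,Kosaraju,Lambert}, we look for a gap among the numbers occurring in the run. This lets us treat all components of the same depth at once.

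A \define{scale} of \define{order} $r \ge 3$ is a pair $(K,U)$ with $K \ge N$ and $U \ge F_r(K)$. A number is \define{small} if it is at most $K$, and \define{large} if it is at least $U$. It is \define{elementary} if it is bounded by a tower of exponentials in $K$ whose height depends only on $d$ and $h$. Only finitely many such bounds will occur, so by the choice of $N_0$ they are all below $F_3(K)$. We write $W \le K$ for a bound on the arc weights, so a word $w$ needs at most $W|w|$ tokens on each place.

The next lemma is a familiar pigeonhole property of fast-growing functions; compare \cite{KS}.

\begin{lem}
\label{lem:gap}
Given a scale $(K,U)$ of order $r+2$, where $r \ge 3$, and at most $F_3(K)$ numbers, there is a scale $(K',U')$ of order $r$, with $F_3(K) \le K'$ and $U' \le U$, in which each of these numbers is small or large.
\end{lem}

\begin{proof}
Put $K_0 = F_3(K)$ and $K_{i+1} = F_r(K_i)$. Then $K_{K_0+1} = F_{r+1}(K_0) \le F_{r+2}(K) \le U$. One of the $K_0+1$ open intervals $(K_i,K_{i+1})$ with $i \le K_0$ contains none of the numbers.
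\end{proof}

We call this \define{refining} the scale. Large numbers stay large, and elementary numbers become small.

For a set $J$ of places, a \define{$J$-graph} is a finite directed multigraph whose vertices are markings of $J$ and whose edges are firings of transitions on $J$. A word fired on $J$ traces out such a graph. A \define{circulation} is a rational weighting of the edges, of any signs, obeying Kirchhoff's law. Let $V(G)$ be the vector space of effects of circulations on $G$. By Euler's theorem, a positive integer circulation on a strongly connected graph counts the edges of a closed walk.

\begin{defn}
A \define{jump} of a component is a new transition, with source $a$ and target $b$ supported on that component, for which the following data exist. There are a set $J$ of its places, a strongly connected $J$-graph $G$ using its transitions, closed walks $u,v$ at a vertex $z$, and a nonnegative integer circulation $\phi$, such that:
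\begin{itemize}
\item[(J1)] $a$ and $b$ both restrict to $z$ on $J$, and $\Delta\phi = b-a$.
\item[(J2)] Each entry of $a,b,\phi$ is small or large. The entries of $z$, the size of $G$ and the lengths of $u,v$ are small.
\item[(J3)] Each element of $V(G)$ is the effect of a circulation supported on the edges where $\phi$ is large.
\item[(J4)] On the places outside $J$ where $a$ is small, $u$ can be fired from $a$ and has positive effect. On those where $b$ is small, $v$ can be fired so as to end at $b$, and has negative effect.
\end{itemize}
A \define{move} is a transition or a jump.
\end{defn}

A jump remains a jump after refinement. The definition is a version of the classical perfectness condition, with the spaces $V(G)$ of \cite{LS}, and the next proof is the classical pumping argument.

\begin{lem}
\label{lem:assembly}
If a small number of moves leads from $m$ to $m'$, so does an elementary number of transitions.
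\end{lem}

\begin{proof}
Let the $i$th move have source $a_i$ and target $b_i$, and let $e_i \ge 0$ be the part of the marking it leaves untouched. Then
\[ m = e_1+a_1, \qquad e_i+b_i = e_{i+1}+a_{i+1}, \qquad e_L+b_L = m'. \]
For each jump we also have Kirchhoff's law for $\phi_i$, and $\Delta\phi_i = b_i-a_i$. Regard all this as a linear system over $\N$ whose unknowns are the $e_i$ and the large entries of the $a_i,b_i,\phi_i$. By Lemma \ref{lem:pottier}, the given solution is a solution $\xi$ plus a sum of homogeneous solutions, each of elementary size. No entry of $\xi$ is large. Hence the sum $\eta$ of the distinct homogeneous summands is elementary, and positive on all the formerly large entries of the jumps.

Now let the small entries of the $\phi_i$ vary too. For each jump choose a positive circulation $\chi$, and by (J3) a circulation $\psi$ on the large edges with the same effect. Adding multiples of the $\chi-\psi$ to a much bigger multiple of $\eta$, we make $\eta$ positive on every edge. By Cramer's rule it stays elementary. Replace $\xi$ by $\xi+\eta$. Then multiply $\eta$ so that, in each jump, it exceeds $W(|u|+|v|)$ on every edge and on every formerly large entry of $a$ and $b$.

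Fix a jump, and write $\xi^a,\xi^b,\xi^\phi$ and $\eta^a,\eta^b,\eta^\phi$ for its parts of $\xi$ and $\eta$. Choose closed walks $\omega_0,\omega$ at $z$ with edge counts $\xi^\phi$ and $\eta^\phi-u-v$. We claim that for $n \ge W(|\omega_0|+|\omega|)$ the word
\[ u^n\, \omega_0\, \omega^n\, v^n \]
leads from $\xi^a+n\eta^a$ to $\xi^b+n\eta^b$. It has the right effect, and on $J$ it is a walk in $G$. Consider a place outside $J$. By (J4) and the choice of $\eta$, the prefix $u^n$ can be fired and leaves at least $n$ tokens there. Likewise $v^n$ can be fired at the end, and starts from at least $n$ tokens. The values between copies of $\omega$ form an arithmetic progression with both ends at least $n-W|\omega_0|$. So the middle part can be fired as well.

One elementary $n$ works for all jumps, and the solution $\xi+n\eta$ gives the desired run.
\end{proof}

Next we rearrange the work of a component without harming the others that use its port $q$. Let $w = \tau_1\cdots\tau_n$ be a word of the component, and let the \define{height} $y_i$ be the effect of $\tau_1\cdots\tau_i$ on $q$. An index $k$ is a \define{pivot} if
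\[ y_i \le y_0 \ \text{ for } i<k, \qquad y_i \le y_n \ \text{ for } i \ge k. \]
Its \define{credit} is $s(\tau_k)(q)-y_{k-1}$. Suppose $w$ is fired on the own places from a marking $x$. A \define{substitute} for $w$ is a sequence of moves of the component, with the same effect as $w$, that can be fired from $x$ together with the credit on $q$. Cutting at peaks and valleys in this way is an old idea in scheduling with one resource \cite{AK}.

\begin{lem}
\label{lem:gather}
Suppose a sequence of moves from $m$ to $m'$ contains $\tau_1,\dots,\tau_n$ in order, and no other move between $\tau_1$ and $\tau_n$ touches the own places. Then we may delete $\tau_1,\dots,\tau_n$ and insert a substitute at the position of the pivot.
\end{lem}

\begin{proof}
Another move that used to see $e+y_i$ tokens on $q$ now sees $e+y_0$ if $i<k$, and $e+y_n$ if $i \ge k$. This is no fewer. At the pivot we had $e+y_{k-1} \ge s(\tau_k)(q)$, so $e+y_0$ is at least the credit.
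\end{proof}

\begin{lem}
\label{lem:compress}
Suppose we are given a small number of words, each belonging to some component and fired on its own places from a given marking. After $O(d)$ refinements, each word can be cut into factors that have pivots and substitutes, with all the substitutes together containing a small number of moves.
\end{lem}

\begin{proof}
A \define{piece} is a factor together with a set $J$ of places that stay small along it; initially $J = \emptyset$. It is \define{open} if we only follow it on the own places, in which case $J$ consists of own places. It is \define{closed} if it is fired on all places of the component from a specified marking. Its \define{rank} is the number of places of the component outside $J$, plus $\dim V(G)$ for the $J$-graph $G$ it traces. The rank is at most $2d$. Passing to a factor or enlarging $J$ cannot enlarge $V(G)$.

We work in rounds, each treating all current pieces with one refinement. A round replaces each piece by an elementary number of finished factors and pieces of smaller rank. So $2d+1$ rounds dispose of all pieces. In each round let $g = (K+1)^d$, which bounds the number of vertices of a $J$-graph traced by a piece.

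\emph{Closed pieces.} Follow the piece to its last visit to the starting vertex, take one more step, and repeat. This cuts it into at most $g$ closed walks, called \define{blocks}, and at most $g$ single transitions. For each block let $G$ be its $J$-graph and $\phi$ its edge counts. Refine the scale so that the entries of $\phi$, the entries of the first and last markings, and the maximum of each place along the block are all small or large. There are three cases.
\begin{enumerate}
\item Some place outside $J$ stays small. Add it to $J$. The rank drops.
\item Condition (J3) fails. Cut out the elementary number of steps along small edges, as single transitions. The remaining factors use only large edges, so their rank is smaller.
\item Otherwise each place outside $J$ is large at some time. Lemma \ref{lem:rackoff} gives a walk of elementary length raising the initially small places outside $J$ above $K+Wg$. Returning to the starting vertex in at most $g$ steps gives $u$. The reversed block gives $v$. After the next refinement, the block's first and last markings are the source and target of a jump.
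\end{enumerate}

\emph{Open pieces.} Call a factor \define{settled} if it has a pivot and can be fired on $q$ from its credit. We set settled factors aside. Once no open pieces remain, we treat them as closed pieces, starting with their credit on $q$, and this produces their substitutes. A single transition is settled. The \define{need} of a factor is the least number of tokens from which it can be fired on $q$.

Cut an open piece at the first and last times its height is maximal. The middle factor is settled, with pivot at a step that attains its need. The last factor is treated like the first after reversing time, an operation that respects pivots, substitutes and jumps. So consider the first factor.

Cut it into \define{valleys} at the times when its height exceeds all earlier heights. Group the valleys into \define{stages}, starting a new stage at each valley whose need exceeds that of all earlier valleys. Any run of consecutive stages has a pivot in its first valley, with credit equal to the need of that valley. It follows that each stage is settled. Moreover each stage raises the height, and the first valley of the $j$th stage has need at least $j-1$.

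Set aside the first $R$ stages, where $R$ is an elementary number specified below. Cut the rest as before, but only at boundaries of stages, into at most $g$ blocks and $g$ single stages. Each block has credit at least $R$. Refine as before, also making the number of stages in each block small or large. Write $K'$ for the new value of $K$. If a block has a small number of stages, set them all aside. If case (1), applied to own places, or case (2) occurs, proceed as before.

In the remaining case, let $a$ be the first marking of the block on the own places, together with $R$ tokens on $q$. Let $b = a+\Delta\phi$. The block has a large number of stages, so $b(q)$ is large. We obtain $v$ as in case (3). It remains to find $u$, which must also be fireable and profitable on $q$.

Let $X$ be the set of own places outside $J$ where $a$ is small. Case (3) gives a closed walk $u'$, of length elementary in $K'$, with positive effect on $X$. The circulation $\phi+(K'+1)u'$ is positive on every edge. It has positive effect on $X$, and also on $q$, where the effect of $\phi$ is large. The existence of such a circulation is a linear feasibility problem depending only on $G$ and $X$. Hence there is a closed walk $\theta$ with positive effect on $X \cup \{q\}$ whose length is elementary in the \emph{old} $K$.

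By Lemma \ref{lem:rackoff} there is a closed walk $u_0$ that can be fired on $X$ from $a$ and leaves at least $W|\theta|$ tokens on each place of $X$. Its length is also elementary in the old $K$, since the bound in that lemma does not depend on the starting marking. We can therefore fix $R \ge W(|u_0|+|\theta|)$ before refining. Then
\[ u = u_0\,\theta^{K'+W|u_0|+1} \]
can be fired on $X \cup \{q\}$ from $a$, and has positive effect there. So the jump from $a$ to $b$ is a substitute for the block.

A final refinement makes the number of moves small.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:trees}]
Start with the scale $(N,F_c(N))$ and any run from $m$ to $m'$. We treat the depths $j = h,\dots,1$ in turn. Suppose the components deeper than $j$ make only a small number of moves. For each component at depth $j$, cut its sequence of transitions at the moves of its children. Apply Lemma \ref{lem:compress} to all the resulting words together, and insert the substitutes one at a time using Lemma \ref{lem:gather}. An insertion does not disturb the own places of the other components at that depth. With $O(d)$ refinements, the components at depth $j$ or more now make a small number of moves.

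At the end Lemma \ref{lem:assembly} gives a run of length below $F_3(K) \le U \le F_c(N)$. We made $O(dh)$ refinements, each lowering the order by two, so some $c = O(dh)$ suffices.
\end{proof}

\section{Pushing Through a Single Place}
\label{sec:push}

We now construct a hard network on $\Pi_n$, where $n = 2^k-1$ and $k \ge 2$. We describe components as finite automata acting on counters, with each transition given by its net effect. Two extra places store the control state, state $i$ of $N$ being the marking $(i,N-i)$. The number of counters will be an absolute constant.

Number the components $1,\dots,n$, and let junction $m$ join components $m$ and $m+1$. The \define{level} of $m$ is $i$ if $m$ is an odd multiple of $2^{i-1}$. Its \define{span} consists of the components at distance less than $2^{i-1}$ from it. A component $B$ of level $i+1$ has two \define{supervisors} of level $i$, namely
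\[ P = B-2^{i-1} \qquad \text{and} \qquad Q = B+2^{i-1}. \]
We call $B$ their \define{parent}, $P$ \define{left-handed} and $Q$ \define{right-handed}. The \define{root} $2^{k-1}$ counts as left-handed.

Each component has counters $p,q,o$, whose sum $A$ is its \define{pool}. Let $(o^L,o^R)$ be $(o,0)$ for a left-handed component and $(0,o)$ for a right-handed one. Put
\[ L_m = p_m+o^L_m-(m-1)q_m, \qquad R_m = p_m-m(q_m+o^R_m). \]
Certain transitions will pay a \define{toll} at junction $m$, removing $m$ tokens from it. Let $u_m$ be the number of tolls paid there so far. Whenever a component changes $p$, $q$ or $o$, the same transition adjusts the adjacent junctions so that junction $m$ always holds
\[ g_m = R_m-L_{m+1}-mu_m \]
tokens. Components affect each other only through the constraints $g_m \ge 0$. The \define{weight} of the tolls at a set of junctions is the pair $\sum u_m\,(m,1) \in \N^2$.

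\begin{lem}
\label{lem:jam}
Let $X<Y$, and let $(\lambda_1,\lambda_2)$ be the weight of the tolls at the junctions between them.
\begin{itemize}
\item[(a)] If $q_Y = 0$, then $p_X \ge p_Y+\lambda_1+Xq_X+\sum_{X<m<Y}(q_m+o_m)$. If moreover $p_X = p_Y+\lambda_1$, each $B$ strictly between has $q_B = o_B = 0$ and $p_B = p_Y+\sum_{B \le m<Y} mu_m$.
\item[(b)] If $p_X = 0$, then $q_Y \ge q_X+\lambda_2+p_Y/(Y-1)$. If moreover $q_Y = q_X+\lambda_2$, each $B$ strictly between has $p_B = o_B = 0$ and $q_B = q_X+\sum_{X \le m<B} u_m$.
\end{itemize}
\end{lem}

\begin{proof}
Summing $g_m$ and $g_m/m$ over $X \le m<Y$ gives
\begin{align*}
R_X-L_Y &= \lambda_1+\sum g_m+\sum_{X<m<Y}\big(q_m+o^L_m+m\,o^R_m\big), \\
\frac{R_X}{X}-\frac{L_Y}{Y-1} &= \lambda_2+\sum \frac{g_m}{m}+\sum_{X<m<Y}\Big(\frac{p_m}{m(m-1)}+\frac{o^L_m}{m-1}+o^R_m\Big).
\end{align*}
All terms on the right are nonnegative, which gives the inequalities. In the cases of equality all the extra terms vanish. The values at $B$ then follow from the first identity for $(B,Y)$ and the second for $(X,B)$.
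\end{proof}

After a start-up phase, $p,q,o$ will change in only three ways. A component may \define{slide} a token between $p$ and $q$. It may \define{retire} a token from $p$ or $q$ to $o$. Or it may \define{shrink}, by decrementing one of $p,q,o$. Thus neither $A$ nor $p+q$ ever increases after start-up.

\section{Zero Tests on Credit}

Following \cite{CLLLM,Lasota}, we pay for many zero tests from a budget and check the budget once at the end. Our budget has an exponential ratio, as in \cite{Leroux,CJLLO}. We also need to let the pool shrink freely between tests, so that a component can get out of the way of others.

Each component has a fixed set of \define{variables}. A variable $x$ comes with two counters $\bar x,x'$ such that $x+\bar x+x' = A$. Incrementing or decrementing $x$ does the opposite to $\bar x$, and every shrink decrements every $\bar x$. Two variables shadow $p$ and $q$, changing whenever they do. A program can thus read $p$ and $q$ without disturbing the junctions. There are also \define{budget counters} $y,r,r',w,c,f$.

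A \define{session} is a period in which a component runs a program. During a session every shrink also decrements $f$. So $\Phi = A-f$ is constant, and the pool cannot fall below this \define{floor}. Within a session, shrinking occurs only in the following two macros. Here $x \to x'$ moves one token, and \textbf{loop} repeats its body any number of times.
\begin{align*}
\mathsf{test}(x):\quad & y \dec 1;\ \ \mathbf{loop}\,(r \dec 2,\ r' \inc 1,\ w \inc 1);\ \ \mathbf{loop}\,(\bar x \to x',\ \text{shrink } o); \\
& \mathbf{loop}\,(r' \to r);\ \ \mathbf{loop}\,(x' \to \bar x). \\
\mathsf{spend}:\quad & c \dec 1;\ \ \mathbf{loop}\,(r \to r',\ \text{shrink } p, q \text{ or } o);\ \ \mathbf{loop}\,(r' \to r).
\end{align*}
Note that each pass through the second loop of $\mathsf{test}(x)$ takes two tokens from $\bar x$, one of them because of the shrink.

Programs are ordinary counter programs on the variables, with $\mathsf{test}(x)$ in place of each zero test. Assigning or comparing linear expressions takes a number of tests independent of their coefficients. A program has designated \define{waiting points}, where the component may slide, retire and spend at will. It may also slide and retire in the middle of a spend. Elsewhere $p$ and $q$ change only when the program says so. Every program ends at a waiting point, and a session ends only there, outside any spend.

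A completed session is \define{exact} if every tested variable was zero when it was tested.

\begin{lem}
\label{lem:exact}
Suppose a session starts with $y = y_0$, $r+r' = 2^{y_0}$, $w = 0$ and $A = 2^{y_0}(c+\Phi)$. Suppose it ends with $f = 0$ and $w \ge 2^{y_0}-1$. Then it is exact, and ends with $y = c = 0$, $r+r' = 1$ and $w = 2^{y_0}-1$.
\end{lem}

\begin{proof}
Put $r^* = r+r'$. Since $r^*+w$ is constant, $r^*$ ends at most $1$. There are at most $y_0$ tests, and each at most halves $r^*$. So there are exactly $y_0$ tests, and each halves it exactly.

Now consider $A/r^*-c$. A spend lowers $A$ by at most $r^*$, so it cannot lower this quantity. The macro $\mathsf{test}(x)$ lowers $A$ by at most $(A-x)/2$, so it raises the quantity by at least $x/r^*$. The quantity starts at $\Phi$ and ends at $\Phi-c$. Hence $c$ ends at zero and every tested $x$ was zero.
\end{proof}

\section{Transactions}

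We next let supervisors $P,Q$ add a vector to the counters of their parent $B$, using only a constant number of their own zero tests. Let $N$ be the number of counters to be updated, and put $M = 2N+4$ and $D = 8n$.

The control of $B$ goes around a cycle of states $1,\dots,M$. State $1$ is a session, and the other states are \define{driven}. Each \define{step} to the next state pays a toll: at junction $B-1$ on entering an even state, and at junction $B$ on entering an odd one. Thus $B$ has made $(t-1)M$ steps when it enters its $t$th session.
\begin{itemize}
\item In an even driven state $B$ can only slide from $q$ to $p$, or shrink $q$.
\item In an odd driven state it can only slide from $p$ to $q$, or shrink $p$.
\item For $1 \le i \le N$, each slide in state $2i+2$ also adds $1$ to the $i$th counter, and each slide in state $M$ subtracts $D^{M-2i-2}$ from it.
\end{itemize}
A run reaching our target marking will not be allowed to stop in a driven state. We consider only such runs.

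Each component $X$ keeps pairs of variables $\lambda^-_X,\lambda^+_X$. They are \define{certified} in a session if, from the start of that session on, they are lower bounds for the weights of the tolls at the junctions within the span of $X$ to its left and to its right, respectively.

In its $t$th \define{transaction} a supervisor has a \define{base} $b$, a vector $v \in \mathbb Z^N$ whose entries have prescribed signs, and a variable equal to $\eta = (t-1)M/2$. It computes
\[ a_j = D^{M-j}b+v_j \qquad (0 \le j \le M), \]
where $v_{2i+2} = v_{2i+3} = v(i)$ for $1 \le i \le N$ and the other $v_j$ are zero. It also predicts the tolls on its side of $B$. For $j \ge 1$, let $\sigma^P_j$ and $\sigma^Q_j$ be the first coordinates if $j$ is even, and the second coordinates if $j$ is odd, of
\[ \lambda^+_P+\big(\eta+\lfloor j/2 \rfloor\big)(B-1,1) \qquad \text{and} \qquad \lambda^-_Q+\big(\eta+\lfloor (j-1)/2 \rfloor\big)(B,1). \]
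Put $\sigma^P_0 = \sigma^Q_0 = 0$. The supervisor checks that $|v_j| \le b$ and that its own predictions satisfy $4\sigma_j \le b$. This forces $b>0$.

The transaction consists of \define{pushes} $0,\dots,M$, the even ones made by $Q$ and the odd ones by $P$. Put $h^X_j = a_j-\sigma^X_j$ if $X$ makes push $j$, and $h^X_j = a_j+\sigma^X_j$ otherwise. For odd $j$, the program of $P$ is:
\begin{quote}
wait; check that $p = 0$ and $q = h^P_j$; retire from $q$; check that $q = h^P_{j+1}$; wait.
\end{quote}
Push $j$ is the moment just after the first check, and $P$ is \define{holding} from then until it has made the second. For even $j$, the program of $Q$ is the same with $p$ and $q$ exchanged. For $j = M$ it omits the retiring and the second check.

\begin{lem}
\label{lem:transaction}
Suppose $P$ and $Q$ perform their $t$th transactions in exact sessions, with certified $\lambda^\pm$ and the same base $b$. Suppose $B$ enters its $t$th session at $(p,q,o) = (A,0,0)$, with floor $D^{M-1}b<A$. Then $P$ and $Q$ use the same vector $v$, and $B$ ends this session with $f = 0$. It enters its next session after push $M$, at $(b,0,0)$. In between, $v$ is added to its counters, besides the usual bookkeeping for slides and shrinks.
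\end{lem}

\begin{proof}
\emph{The pushes occur in order.} Let $X$ make push $j$, and let $Y$ be the other supervisor. The bounds on $v$ and $\sigma$ give $h^X_j>h^Y_{j+1}>0$. At push $j$, Lemma \ref{lem:jam} gives $p_Y+q_Y \ge h^X_j$. From push $j+1$ on, $p_Y+q_Y \le h^Y_{j+1}$. So push $j$ comes first. The same lemma shows that $Y$ cannot push while $X$ is holding. Thus at push $j+1$ we have
\begin{equation}
\label{eq:capacity}
p_X+q_X \le h^X_{j+1}.
\end{equation}

\emph{At push $j \ge 1$, the parent has made at least $(t-1)M+j-1$ steps.} When $B$ enters its $t$th session, Lemma \ref{lem:jam}(a) gives $p_P \ge A>h^P_1$. So this happens before push $1$, which proves the claim for $j = 1$.

At push $2$, Lemma \ref{lem:jam}(a) gives $q_B+o_B \le p_P$. Also $L_B \le R_P$ gives $p_B \le p_P+(B-1)q_B$. By \eqref{eq:capacity} the pool of $B$ is then at most $n h^P_2<D^{M-1}b$. This is below the floor, so $B$ has left the session.

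For $j \ge 3$, Lemma \ref{lem:jam} shows that $p_B>Bq_B$ at even pushes and $p_B<(B-1)q_B$ at odd ones. In an even driven state $p_B$ cannot fall and $q_B$ cannot rise, and in an odd one the reverse holds. So $B$ cannot stay in state $j-1$ from push $j-1$ to push $j$. The claim follows by induction.

\emph{All the inequalities are tight.} By the claim and by certification, the tolls on each side of $B$ at push $j \ge 1$ weigh at least what that side's supervisor predicted. For even $j$, Lemma \ref{lem:jam}(a) and \eqref{eq:capacity} now give
\[ a^P_j+\sigma^P_j \ \ge\ p_P \ \ge\ (a^Q_j-\sigma^Q_j)+(\sigma^P_j+\sigma^Q_j), \]
where superscripts show who computed $a_j$. So $a^P_j \ge a^Q_j$. For odd $j$, part (b) gives the opposite inequality. Each entry of $v$ is used at one even and one odd push, so the two vectors agree.

Equality therefore holds throughout, and the tolls are exactly as predicted. Hence at push $j \ge 1$ the parent has made exactly $(t-1)M+j-1$ steps. By Lemma \ref{lem:jam} it is at $(a_j,0,0)$ for even $j$ and at $(0,a_j,0)$ for odd $j$.

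At push $1$ its pool equals its floor, so $f = 0$. After push $j \ge 2$ it can do nothing more in state $j$. So for $j \ge 3$ it slides exactly $a_j$ times in state $j$. The $i$th counter changes by $a_{2i+2}-D^{M-2i-2}a_M = v(i)$.
\end{proof}

\section{Networks on Paths}
\label{sec:paths}

\begin{thm}
\label{thm:paths}
There is a constant $d_0$ such that reachability for $d_0$-networks on the paths $\Pi_n$ is Ackermann-hard.
\end{thm}

Take a deterministic two-counter machine $\mathcal M$ whose halting states loop, and numbers $k \ge 2$ and $\mu_0$. Let $\gamma_t$ be its configuration after $t$ steps, and put $T = F_{k-1}(\mu_0)-\mu_0$. Deciding whether $\gamma_T$ is accepting is Ackermann-hard (see Appendix \ref{appendix}). We finish building a network that reaches its target exactly in that case. Its size will be elementary in the input.

A \define{record} is a tuple $\rho = (\mu,\gamma,e,z,a)$ of four numbers and a configuration $\gamma$. It is \define{sound} if
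\[ e = 2^{C(\mu+1)} \qquad \text{and} \qquad a = ez, \]
where $C$ is a constant fixed below. A \define{successor} of a sound record is a sound record with $\mu$ increased by one and $\gamma$ advanced by one step. Each component stores a \define{current} record and a \define{goal} record in its variables.

The sessions of a component of level at least $2$ alternate between \define{idle} ones, whose program just waits, and \define{working} ones. The first is idle. A transaction that starts a working session is an \define{opening}, and one that ends it is a \define{closing}. A component of level $1$ has a single session, which is working.

To keep different transactions apart we give them different multipliers. List the closings of all components of level at least $2$ by decreasing level, then one spare item, then their openings by increasing level. Put $E = 2^{C+8}n^3D^M$, and give the $s$th item from the end the multiplier $E^s$. Write $\kappa^\cl_B$, $\kappa_0$ and $\kappa^\op_B$ for these multipliers, and $\kappa_*$ for $E$ times the largest.

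\emph{Start-up.} Put $e_0 = 2^{C(\mu_0+1)}$. Each component guesses $z \ge 1$ in a loop that raises $q$ and a new counter $s$ to $\kappa_*e_0z$. It then loops, sliding from $q$ to $p$ and decrementing $s$. It never touches $s$ again. The first loop also adds the appropriate multiples of $z$ to the other counters. In this way the component enters its first session with the current record $\rho_0 = (\mu_0,\gamma_0,e_0,z,e_0z)$, and with the following budget.
\begin{itemize}
\item At level $1$ it has $y = C(\mu_0+1)$, $r = e_0$, $c = \kappa_*z-\Phi$ and $f = A-\Phi$, for a guessed $\Phi$.
\item A component $B$ of higher level has $y = 0$, $r = 1$ and $c = f = A-\Phi$, where $\Phi = D^{M-1}\kappa^\op_B e_0z$.
\end{itemize}
The remaining variables, apart from the shadows, are zero, as are $w$, $r'$ and all $x'$.

\emph{Working sessions below the root.} A component of level $1$ first guesses a goal whose configuration is accepting. A component with parent $B$ then makes $\mu+1$ \define{calls}, where $\mu$ is taken from its current record at the start of the session. A call with current record $\rho = (\mu,\gamma,e,z,a)$ goes as follows.
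\begin{enumerate}
\item Guess a record $\rho'$, with last entry $a'$. In the last call, take $\rho'$ to be the goal.
\item Open $B$ with base $b = \kappa^\op_B a$. With $\Phi = D^{M-1}\kappa^\cl_B a'$, the vector adds
\[ C(\mu+1) \text{ to } y, \qquad e-1 \text{ to } r, \qquad \kappa^\op_B z-\Phi \text{ to } c, \qquad b-\Phi \text{ to } f. \]
It adds $\rho'$ to the goal of $B$. If this is transaction number $t$, it also adds
\[ \lambda^-_P+\lambda^+_P+\tfrac{tM}{2}(B-1,1) \text{ to } \lambda^-_B, \qquad \lambda^-_Q+\lambda^+_Q+\tfrac{tM}{2}(B,1) \text{ to } \lambda^+_B. \]
Each supervisor computes the pair that it knows and guesses the other. Whatever is added to a variable $x$ is subtracted from $\bar x$.
\item Remember $e$, and make $\rho'$ the current record. Wait, perform any number of dummy tests on a variable that is always zero, and wait.
\item Close $B$ with base $b = \kappa^\cl_B a'$. With $\Phi = D^{M-1}\kappa^\op_B a'$, the vector subtracts $e-1$ from $w$ and adds $b-\Phi$ to both $c$ and $f$.
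\end{enumerate}
In both transactions the program checks that $\Phi<b$ and that the amount added to $c$ is nonnegative. It clears its scratch variables after each. It starts at a waiting point and waits between calls. After the last call it clears its goal and $\lambda^\pm$.

\emph{Working sessions of the root.} After waiting, the root discards the entries $z,a$ of its current record and checks that the goal is a successor. To check the goal's equation $a = ez$, it multiplies $z$ by $2^C$ a total of $\mu+1$ times, with $\mu$ taken from the goal. It then makes the goal its current record, clears the goal and $\lambda^\pm$, and performs any number of dummy tests.

Apart from dummy tests, each call uses a bounded number of tests, and a session of the root uses $O(\mu+1)$. These bounds do not depend on $C$, $k$ or $\mathcal M$. We fix $C$ so that each call, together with the tests at the ends of its session, uses at most $C$ tests, and each session of the root at most $C(\mu+1)$.

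\emph{The target.} From the end of a session a component may pass to a terminal state. There it can only discard tokens, from its junctions and from any counter except $s$ and, at level $1$, $f$ and $w$. The target marking has all components terminal, $w = e_0-1$ at level $1$, and all other counters and junctions empty. Discarding can always be postponed to the end of a run, so we ignore it.

\begin{prop}
\label{prop:sound}
If the target is reachable, $\gamma_T$ is accepting.
\end{prop}

\begin{proof}
Since $s$ ends at zero, each component visits both $(0,A,0)$ and $(A,0,0)$, where $A$ is the largest pool it ever has. By Lemma \ref{lem:jam}, all components have the same $A$. So they start with the same sound record $\rho_0$.

Call a working session \define{good} if it is exact and has certified $\lambda^\pm$. The sessions at level $1$ are good, by Lemma \ref{lem:exact} and the choice of target.

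Suppose that the first several working sessions of $P$ and $Q$ are good. We claim that Lemma \ref{lem:transaction} applies to every transaction in them, and that $P$ and $Q$ hold the same records in each. This follows by induction on the transactions. The supervisors have the same current record, so they use the same base. The floor of $B$ was set to $D^{M-1}$ times that base, either at start-up or by the previous vector. The lemma then shows that they chose the same $\rho'$.

Suppose in addition that their first $j$ calls are made with sound current records. We claim that the first $j$ working sessions of $B$ are good, and that each starts with the records $\rho,\rho'$ of the corresponding call as its current record and goal. We use induction on $j$. By Lemma \ref{lem:exact} for the earlier sessions, an opening finds $y = c = f = w = 0$ and $r+r' = 1$. It finds the goal and $\lambda^\pm$ cleared, and the current record equal to the previous goal, or to $\rho_0$. Soundness of $\rho$ gives $b = e(c+\Phi)$ after the update. The closing shows that the session ends with $f = 0$, and with $w \ge e-1$ because the subtraction succeeds. So the session is exact by Lemma \ref{lem:exact}. It starts after both supervisors have started theirs and after $B$ has made $tM$ steps, so its $\lambda^\pm$ are certified.

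Now go through the calls in the order in which a sequential recursive program would make them. This need not be their order in time. The components of level $1$ make their first calls with $\rho_0$. So the first working sessions at level $2$ are good and make their first calls with $\rho_0$, and so on up to the root.

Suppose we have reached a good session of the root with sound current record $\rho_t$, and that at each level all components are at the same call of good sessions with the same number of calls. The goal of the root is a successor $\rho_{t+1}$. It equals the record $\rho'$ of the present call at level $k-1$. If that call is the last of its session, then $\rho_{t+1}$ is the goal of every component at level $k-1$. It is then the record $\rho'$ at level $k-2$, and so on downwards.

If we reach a level whose call is not the last, all components at that level make their next call with the sound record $\rho_{t+1}$. By the two claims, the next working sessions at all higher levels are good and start with $\rho_{t+1}$. This continues the induction. Otherwise $\rho_{t+1}$ is the goal at level $1$, whose configuration is accepting.

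A session of the root takes $\mu$ to $\mu+1$, and a lower session makes $\mu+1$ calls. So a session at level $i$ takes $\mu$ to $F_{k-i}(\mu)$. The induction therefore stops at $t+1 = T$, with configuration $\gamma_T$.
\end{proof}

\begin{prop}
\label{prop:complete}
If $\gamma_T$ is accepting, the target is reachable.
\end{prop}

\begin{proof}
We follow the sequential recursion, making every guess correctly and running every loop in a macro as far as it goes. Let $Z$ bound the entries $\mu,\gamma,e$ of all records and the total weight of all tolls. It does not depend on the entries $z$. Choose sound records $\rho_0,\dots,\rho_T$, each a successor of the last, and write $a^{(t)}$ for the last entry of $\rho_t$. Take $a^{(T)}$, and each ratio $a^{(t-1)}/a^{(t)}$, sufficiently large in terms of $Z$, $n$ and $\kappa_*$. At level $1$, component $m$ guesses the floor $(n-m+1)\kappa_0a^{(T)}$.

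Say the network is \define{at rest above $\alpha$} if every component is at a waiting point, possibly inside a spend, with $q = o = 0$ and $p \ge \alpha$. Run the first start-up loops from right to left, and the second ones from left to right. The network is then at rest above $\kappa_*a^{(0)}$.

The run continues in rounds $t = 0,\dots,T$, made of \define{episodes}. For $t>0$, a round begins with \define{solo} episodes. First the root runs its program for the step from $\rho_{t-1}$ to $\rho_t$. Then each component about to make the last closing of its session performs its dummy tests. The dummy tests are chosen so that every working session uses up $y$. Next come the closings due at $\rho_t$, and then, if $t<T$, the openings. These transactions are done one at a time, in the order of our list. No toll is paid within the span of a component while it is working, so $\lambda^\pm$ give the exact weights.

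\emph{One episode.} Consider a transaction of $P,Q$ with base $b$. Put $\beta = 4D^Mb$ and $\alpha = 2^{C+2}n\beta$, and suppose the network is at rest above $2n\alpha$. Working from right to left, do the following.
\begin{itemize}
\item Each $m>Q$ shrinks to $(n+m)\alpha$ and slides to $(0,(n+m)\alpha,0)$.
\item $Q$ shrinks its pool to between $\alpha-Z$ and $\alpha$, completing its spend, and retires until $p = \beta$.
\item Each $m$ with $P \le m<Q$ lowers $p$ to $(Q-m+1)\beta$. Here $P$ retires, and completes any spend from $o$, while the others shrink.
\end{itemize}
No junction goes negative, since $\beta>Z$. Junctions $P-1$ and $Q$ now impose no constraint on the transaction, because $L_P \le A_P$ and $R_Q \ge -QA_Q \ge -Q\alpha$. Both supervisors can halve their pools $C$ times from $o$, with all variables staying below half the pool. So all their tests can be carried out.

Now $Q$ retires to $h^Q_0$ and makes push $0$. Before an odd push $j$, the components $Q,Q-1,\dots,P$ move in this order. Each lowers $p$ as required, by retiring if it is a supervisor and shrinking otherwise, and then slides until $p = 0$. We choose the final values so that $P$ has $q = h^P_j$ and the junctions between $P$ and $Q$ are empty. Then $Q$ has $q = h^Q_j$ and $B$ has $q = a_j$. If $j \ge 3$, the parent takes its step just before it moves. While a component moves, the junction on its left only gains tokens, and the one on its right falls monotonically to zero. So these moves are possible. Even pushes are symmetrical, with the components moving from left to right.

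After push $M$ the supervisors finish their computations and spend away $o$. Put $\alpha' = \lfloor b/4n \rfloor$. From left to right, each $m>Q$ shrinks and slides to $((n-m+1)\alpha',0,0)$. From right to left, each $m$ with $B<m \le Q$ shrinks to that same position. Now $B$ can pay its toll and enter its next session, and the network is at rest above $\alpha'$. By the choice of $E$, this is enough for the next transaction on the list.

A solo episode is the same with $P = Q$ and no pushes. Starting at rest above $2n\alpha$, we take $\beta = \lfloor \alpha/4nZ \rfloor$ and $\alpha' = \lfloor \beta/4n \rfloor$. This allows for all the tests of a session, since $2^y \le Z$. A round has at most $n$ solo episodes. By the choice of the ratios $a^{(t-1)}/a^{(t)}$, they leave the network at rest far above $Z\kappa_*a^{(t)}$.

\emph{The remaining counters.} Variables never obstruct a shrink. In round $t$ every waiting component stores only records $\rho_{t'}$ with $t' \ge t$ and numbers bounded by $Z$. The one exception is the root at the start of the round, and it discards the large entries of $\rho_{t-1}$ before its first test.

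Outside the macros we always have $A = r(c+\Phi)$, so a component can keep spending as long as its pool stays at least $r\Phi$. It may pause inside a spend, so it can take any pool in that range. Consider a working session ending in round $t$. Until its dummy tests are over, $r\Phi \le Z\kappa_*a^{(t)}$, which is far below its pool. Afterwards $r \le 2^C$. Every transaction from then until its own closing has a multiplier at least $E$ times that of its closing, or of the spare item at level $1$. So again its pool stays above $r\Phi$. The same comparison of multipliers applies to idle sessions, where $r = 1$. In the transaction that ends its session, a component has $r = 1$ and shrinks exactly to its floor.

In a driven state, each updated counter first rises by $a_j$ and later falls to its final nonnegative value. The checks on $v$, $\sigma$ and $\Phi$ hold by the choice of the records.

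After round $T$, each component $m$ shrinks to $(n-m+1)\kappa_0a^{(T)}$, from right to left. This is above all idle floors. At level $1$ it gives $f = 0$, and there $w = e_0-1$. All components now become terminal and discard what is left.
\end{proof}

Props.\ \ref{prop:sound} and \ref{prop:complete} prove Thm.\ \ref{thm:paths}.

\section{The Dichotomy}
\label{sec:dichotomy}

One lower bound remains, and it is much easier.

\begin{prop}
\label{prop:theta}
For each $\ell \ge 1$, reachability for $4$-networks on the thetas $\Theta_{n,\ell}$ is Ackermann-hard.
\end{prop}

\begin{proof}
Reachability is Ackermann-hard for finite automata with counters and no zero tests \cite{CO,Leroux}. We may assume each instruction increments or decrements one of $n$ counters. Give these $2n$ operations distinct codes in $[2n,4n)$, and use $\Theta_{n+1,\ell}$, with end junctions $x$ and $y$.

On the $j$th branch, for $1 \le j \le n$, the component next to $x$ stores counter $j$. It performs an operation while moving as many tokens as the code of that operation from $x$ to its other junction. The other components on the branch pass tokens towards $y$. On the remaining branch, the component next to $x$ stores the control state, and the others pass tokens from $y$ towards it.

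To simulate an instruction, this controller puts the code on $x$ and waits to collect as many tokens from its other junction. The junctions start empty. So it succeeds exactly when the codes of the operations performed meanwhile sum to the given code. Any two codes sum to at least $4n$, so precisely the intended operation was performed.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:main}]
The first part follows from Thm.\ \ref{thm:paths}, Prop.\ \ref{prop:theta} and the general Ackermannian upper bound \cite{LS}.

For the second, fix $d$. We need only consider architectures whose slots have degree at most $d$. Their paths have bounded length, and only boundedly many paths of any one length can form a theta.

Their blocks, meaning their maximal $2$-connected subgraphs and their bridges, have bounded size. To see this, take a depth-first search tree of a $2$-connected block. It has bounded depth, and its root has one child. If another vertex $v$ has many children, the subtree of each child has an edge to a proper ancestor of $v$. Many of these edges go to the same ancestor $u$. This gives many internally disjoint paths from $u$ to $v$, and many of them have the same length. Once there are more than $d$, both $u$ and $v$ must be junctions, and we have a forbidden theta.

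The forest of blocks and cut vertices has bounded depth, since paths have bounded length. Contract all its edges at cut vertices that are slots. Each resulting group of blocks contains boundedly many slots, because depths, block sizes and degrees of slots are bounded. Merge the components in each group into one. This presents the same net as a $d'$-network on a forest of depth at most $h$, where $d'$ and $h$ depend only on $\mathcal A$ and $d$. By Thm.\ \ref{thm:trees}, applied to each tree, it suffices to search the runs up to a primitive recursive length.
\end{proof}

\section{Conclusions}

Narrow boundaries alone do not make reachability tractable, even in the generous sense of being primitive recursive. After bounded clusters of components are merged, the boundaries must be single places and the gluing must have bounded depth.

We have not determined the exact levels. For trees of depth $h$ with components of fixed size, our upper bound has level $O(h)$, while our construction on paths reaches only a level logarithmic in $h$. We have also made no attempt to minimize $d_0$. Finally, nets can be glued along transitions as well as places, as in \cite{RSS}. It would be interesting to extend Thm.\ \ref{thm:main} to architectures that mix both kinds of junction.

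\appendix
\section{Fast-Growing Functions and Two Standard Lemmas}
\label{appendix}

Put $F_0(x) = x+1$ and $F_{i+1}(x) = F_i^{x+1}(x)$, where the exponent denotes iteration. Each $F_i$ is primitive recursive, and $F_3$ eventually exceeds every tower of exponentials of fixed height. The class \textsc{Ackermann} consists of the problems decidable in time $F_j(j)$, where $j$ is a primitive recursive function of the input size. Hardness refers to primitive recursive many-one reductions. The class is unchanged if Turing machines are replaced by two-counter machines \cite{Schmitz}. Taking $k$ and $\mu_0$ large enough therefore reduces any problem in it to the one used in Section \ref{sec:paths}.

\begin{lem}[Pottier \cite{Pottier}]
\label{lem:pottier}
Consider a system $Mx = b$ of $r$ linear equations with integer coefficients. Suppose the absolute values in each row of $(M\,|\,b)$ sum to at most $B$. Then every solution over $\N$ is the sum of a solution and some solutions of $Mx = 0$, all over $\N$ and with entries at most $(1+B)^r$.
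\end{lem}

Pottier states this for homogeneous systems. The general case follows by adjoining $-b$ as a column. The last lemma is Rackoff's argument \cite{Rackoff}, in a form like that used in \cite{LS}.

\begin{lem}
\label{lem:rackoff}
Let $G$ be a graph with at most $g$ vertices, whose edges are labeled by transitions with arc weights at most $W$. Let $X$ be a set of $k$ places, and let $B \ge 1$. There is a number $H$, polynomial in $g,W,B$ for fixed $k$, with the following property. Suppose a walk can be fired on $X$ from a marking $x$, and each place of $X$ holds at least $H$ tokens at some time along it. Then some walk of length at most $H$ from the same vertex can be fired on $X$ from $x$, and ends with at least $B$ tokens on every place of $X$.
\end{lem}

\begin{proof}
Put $\ell_0 = 0$, $H_i = B+W\ell_{i-1}$ and $\ell_i = \ell_{i-1}+gH_i^i$. We prove the claim by induction on $k$, with threshold $H_k$ and length $\ell_k$. The case $k = 0$ is trivial.

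Stop the walk when some place first holds at least $H_k$ tokens. After deleting repetitions of the vertex and the marking, this prefix has length at most $gH_k^k$. The places still below $H_k$ form a smaller set, and each reaches $H_k$ later. By induction, at most $\ell_{k-1}$ further steps bring them all to at least $B$. The other places have enough tokens for these steps, and keep at least $B$.
\end{proof}

\end{document}
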